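\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Heis}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\vi}{\varphi}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Lipschitz approximation with Heisenberg target]
{A short proof of the density and nondensity theorem for Sobolev
mappings into the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

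\begin{document}

\begin{abstract}
Can a Sobolev mapping from a compact Riemannian manifold $M$ to the
Heisenberg group $\Heis^n$ be approximated in $W^{1,p}$ by Lipschitz
mappings? DeJarnette, Haj{\l}asz, Lukyanenko and Tyson proved that it
always can if $\dim M\le n$, and that in general it cannot if
$\dim M\ge n+1$ and $n\le p<n+1$. We give short, self-contained proofs
of both statements. The negative one reduces to an integration by
parts. The positive one depends on the Lipschitz extension theorem of
Gromov and Wenger--Young, which we reprove by writing down a formula
for the extension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the approximation of Sobolev mappings into the
Heisenberg group $\Heis^n$ by Lipschitz mappings. Throughout, $M$ is a
compact Riemannian manifold, possibly with boundary, and $\Heis^n$
carries the Carnot-Carath\'eodory metric $d_{cc}$.

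When the target is a compact manifold, the obstructions to
approximation are topological. The basic example, found by Schoen and
Uhlenbeck \cite{SU}, is the map $w\mapsto w/|w|$ from $\B^{n+1}$ to
$\Sph^n$, which is not a $W^{1,p}$ limit of Lipschitz maps into
$\Sph^n$ for $n\le p<n+1$. The general case was settled by Bethuel
\cite{Bethuel} and Hang and Lin \cite{HL}. Although $\Heis^n$ is
contractible, DeJarnette, Haj{\l}asz, Lukyanenko and Tyson \cite{DHLT}
discovered that it resembles $\Sph^n$ in this respect. They define
$W^{1,p}(M,\Heis^n)$ and its metric by embedding $\Heis^n$ in
$\ell^\infty$ (see Section~\ref{sec:sobolev}), and their main result is
the following.

\begin{theorem}[{\cite[Theorem 1.2]{DHLT}}]\label{main}
\
\begin{itemize}
\item[(a)] If $\dim M\ge n+1$ and $n\le p<n+1$, then
$\lip(M,\Heis^n)$ is not dense in $W^{1,p}(M,\Heis^n)$.
\item[(b)] If $\dim M\le n$ and $1\le p<\infty$, then
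$\lip(M,\Heis^n)$ is dense in $W^{1,p}(M,\Heis^n)$.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof. It works for every bi-Lipschitz
embedding of $\Heis^n$ in $\ell^\infty$, and so for every metric
bi-Lipschitz equivalent to $d_{cc}$.

The proof of (a) in \cite{DHLT} has two substantial ingredients. One is
the pure $(n+1)$-unrectifiability of $\Heis^n$, which Balogh and
F\"assler \cite{BF} had used to show that a certain horizontal sphere
bounds no Lipschitz ball. The other is a description of the convergent
sequences in $W^{1,p}(M,\Heis^n)$, which rests on the regularity theory
of $d_{cc}$. Rigot and Wenger \cite{RW} and Haj{\l}asz, Schikorra and
Tyson \cite{HST} showed that the nonextension result needs no
unrectifiability. Schikorra \cite{Schikorra} sketches the corresponding
nondensity argument for the ball and $p>n$, using convergence of the
derivatives.

We need neither ingredient. Following \cite{RW}, we use coordinates
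$(x,y,s)$ in which Lipschitz maps satisfy $ds=y\cdot dx$, so that
$ds\wedge dx_1\wedge\dots\wedge dx_n=0$. We pass to the limit in this
identity by the classical telescoping estimate for Jacobians (see, for
example, \cite{BN}), arranged so that only a bound on $\nabla x$ is
required. This treats all manifolds and all exponents, including $p=n$,
at once.

Part (b) is deduced in \cite{DHLT} from an extension theorem, which is
where its difficulty lies.

\begin{theorem}[Gromov \cite{Gromov}, Wenger--Young \cite{WY}]
\label{ext}
Every $L$-Lipschitz map from a subset of $\R^n$ to $\Heis^n$ has a
$C(n)L$-Lipschitz extension to $\R^n$.
\end{theorem}

Gromov's argument relies on microflexibility. More elementary proofs
for two-dimensional domains come from the work of Allcock
\cite{Allcock} and Magnani \cite{Magnani}. Wenger and Young treat all
dimensions, and in fact all jet space Carnot groups and all domains of
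Nagata dimension at most $n$. They map the complement of the set to a
simplicial complex, using coverings of Lang and Schlichenmaier
\cite{LS}. They then place the vertices in two lattice-invariant nets
in general position, and construct compatible families of functions on
the simplices, equivariantly and by induction on the skeleta.

The main contribution of this note is a direct proof of
Theorem~\ref{ext}. From Young \cite{Young} and Wenger and Young
\cite{WY} we keep the idea of composing the $1$-jet of a function with
a map that folds the domain into $\R^n$. Here both the function and the
folding map are given by formulas, \eqref{Phi} and \eqref{u} below, and
the complex, the nets and the equivariant construction are not needed.
The deduction of (b) from Theorem~\ref{ext} is the usual truncation
argument, as in \cite{DHLT}. Apart from standard real analysis, we
quote only two classical inequalities for the maximal function.

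Section~\ref{sec:heis} introduces the coordinates on $\Heis^n$.
Theorem~\ref{ext} is proved in Section~\ref{sec:ext}. We define the
Sobolev space in Section~\ref{sec:sobolev} and prove
Theorem~\ref{main} in Section~\ref{sec:proof}. The letter $C$ denotes
constants which may change from line to line.

\section{The Heisenberg group}\label{sec:heis}

In the usual coordinates $(x,y,t)\in\R^n\times\R^n\times\R$, the
horizontal distribution of $\Heis^n$ is the kernel of
$\alpha=dt+2(x\cdot dy-y\cdot dx)$. We replace $t$ by
$s=(t+2x\cdot y)/4$, so that $\alpha=4(ds-y\cdot dx)$, and from now on
write points as $(x,y,s)$. An absolutely continuous curve is
\emph{horizontal} if $\dot s=y\cdot\dot x$ a.e., and its length is the
Euclidean length of its projection $(x,y)$. The distance $d_{cc}$ is
the infimum of the lengths of horizontal curves between two points. It
is a complete metric which induces the Euclidean topology.

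The \emph{jet} of a smooth function $u$ on $\R^n$ is the map
\[
Ju:\R^n\to\Heis^n,\qquad Ju(\xi)=(\xi,\nabla u(\xi),u(\xi)).
\]
To a point $q=(x,y,s)$ we associate the affine function
$P_q(\xi)=s+y\cdot(\xi-x)$, for which $JP_q(x)=q$.

\begin{lemma}\label{jets}
\
\begin{itemize}
\item[(a)] If $q=(x,y,s)$, $\tilde q=(\tilde x,\tilde y,\tilde s)$ and
$r=d_{cc}(q,\tilde q)$, then $|\tilde x-x|\le r$, $|\tilde y-y|\le r$,
and
\[
|P_{\tilde q}(\xi)-P_q(\xi)|\le r^2+r|\xi-\tilde x|
\qquad\text{for all $\xi\in\R^n$.}
\]
\item[(b)] If $|D^2u|\le H$ on a ball $B$, then $Ju$ is
$(1+H)$-Lipschitz on $B$.
\item[(c)] If $g=(x,y,s)$ is a Lipschitz map from an open subset of
$\R^m$ to $\Heis^n$, then $x,y,s$ are locally Lipschitz and
$ds=y\cdot dx$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first two bounds are immediate. Along a horizontal curve of
length $\ell$ from $q$ to $\tilde q$,
\[
|\tilde s-s-y\cdot(\tilde x-x)|
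=\Big|\int (y(\tau)-y)\cdot\dot x(\tau)\,d\tau\Big|\le\ell^2 .
\]
Thus $|P_{\tilde q}-P_q|\le r^2$ at $\tilde x$, and the gradient of
$P_{\tilde q}-P_q$ is $\tilde y-y$.

(b) The map $Ju$ sends a segment of length $\ell$ in $B$ to a
horizontal curve of length at most $(1+H)\ell$.

(c) By (a), $x$ and $y$ are Lipschitz and
\[
|s(\tilde w)-s(w)-y(w)\cdot(x(\tilde w)-x(w))|\le C|\tilde w-w|^2 .
\]
Hence $s$ is locally Lipschitz, and $ds=y\cdot dx$ wherever $x$ is
differentiable.
\end{proof}

\section{Lipschitz extensions}\label{sec:ext}

In this section $A\subset\R^n$ is closed and nonempty, and
$\rho=\dist(\cdot,A)$. Unless stated otherwise, constants depend only
on $n$.

Given $f:A\to\Heis^n$, we would like to patch the affine functions
$P_{f(a)}$ together, as Whitney \cite{Whitney} does. To obtain a
horizontal map by taking the jet, the cutoff functions must be
functions of the coordinate $x$ in the target. We therefore use $n+1$
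Whitney decompositions, and let $x_j$ record how deep a point lies in
its cube of the $j$th decomposition, for $j=1,\dots,n$. The remaining
decomposition will need no cutoff.

\subsection{Shifted Whitney decompositions}

The next lemma combines Whitney's construction with the familiar device
of $n+1$ shifted grids; see Mei \cite{Mei} and Conde \cite{Conde}. Put
$b=n+2$.

\begin{lemma}\label{cubes}
There are families $\cW_0,\dots,\cW_n$ of closed cubes, each covering
$\R^n\setminus A$ and having disjoint interiors, with the following
properties.
\begin{itemize}
\item[(a)] For each cube $Q$ there is $a_Q\in A$ such that, with
$R_Q=2b\diam Q$,
\[
R_Q/(2b)\le\rho(w)\le|w-a_Q|\le R_Q\qquad\text{for all $w\in Q$.}
\]
\item[(b)] Let $\delta_j$ be the distance to the complement of
$\bigcup_{Q\in\cW_j}\operatorname{int}Q$. Then
$c\rho\le\max_j\delta_j\le\rho$, where $c=c(n)>0$.
\end{itemize}
\end{lemma}

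\begin{proof}
Let $\cD_j$ consist of the cubes
\[
b^k\Big(z+\frac{j}{n+1}(1,\dots,1)+[0,1]^n\Big),
\qquad k\in\Z,\ z\in\Z^n .
\]
Since $bj/(n+1)=j+j/(n+1)$, every cube of side $b^{k+1}$ in $\cD_j$ is
a union of cubes of side $b^k$ in $\cD_j$. Call $Q$ admissible if
$\diam Q\le\dist(Q,A)$, and let $\cW_j$ be the family of maximal
admissible cubes in $\cD_j$. These have disjoint interiors and cover
$\R^n\setminus A$. The parent of $Q\in\cW_j$ is not admissible, so it
is within distance $b\diam Q$ of some $a_Q\in A$. This gives (a).

Clearly $\delta_j\le\rho$. Given $w\notin A$, let $k$ be the largest
integer with $\sqrt n\,b^k\le\rho(w)/2$. Every cube of side $b^k$
containing $w$ is admissible. The $n+1$ sets $b^k(\Z+j/(n+1))$ are at
mutual distance at least $b^k/(n+1)$, so each coordinate of $w$ is
closer than $r=b^k/(2n+2)$ to at most one of them. As there are only
$n$ coordinates, for some $j$ the open ball $B(w,r)$ lies in a cube of
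$\cD_j$ of side $b^k$, and hence in a cube of $\cW_j$. Therefore
$\delta_j(w)\ge r\ge\rho(w)/(4b(n+1)\sqrt n)$.
\end{proof}

Each $\delta_j$ is $1$-Lipschitz and vanishes at any point which lies
in two cubes of $\cW_j$. By (a), a compact set disjoint from $A$ meets
only finitely many of the cubes.

\subsection{Proof of Theorem~\ref{ext}}

By rescaling the domain and using the completeness of $\Heis^n$, we may
assume that $f:A\to\Heis^n$ is $1$-Lipschitz and that $A$ is closed.

\smallskip
\noindent\emph{Step 1: the formula.}
Extend each coordinate $x_j\circ f$ to a $1$-Lipschitz function
$\vi_j:\R^n\to\R$. Put $\vi=(\vi_1,\dots,\vi_n)$ and
\begin{equation}\label{Phi}
\Phi=\vi+\frac{10b}{c}\,(\delta_1,\dots,\delta_n):\R^n\to\R^n .
\end{equation}
This map is $C$-Lipschitz. Fix a smooth $\theta:\R\to[0,1]$ which
equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$.

Given $w\notin A$, choose cubes $Q_j\in\cW_j$ containing $w$, for
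$j=0,\dots,n$. Write $a_j=a_{Q_j}$, $R_j=R_{Q_j}$ and
$P_j=P_{f(a_j)}$. Define smooth functions on $\R^n$ by $u_0=P_0$ and,
for $j=1,\dots,n$,
\begin{equation}\label{u}
u_j=(1-\theta_j)u_{j-1}+\theta_jP_j,\qquad
\theta_j(\xi)=\theta\Big(\frac{\xi_j-\vi_j(a_j)}{R_j}\Big).
\end{equation}
The function $u=u_n$ depends only on the chosen cubes. The extension is
\[
F(w)=Ju(\Phi(w))\quad\text{for $w\notin A$},\qquad
F=f\quad\text{on $A$.}
\]

\smallskip
\noindent\emph{Step 2: the choice of cubes does not matter.}
By Lemma~\ref{cubes}(a), we have $|\vi_j(w)-\vi_j(a_j)|\le R_j$ and
$10b\rho(w)\ge5R_j$. Hence, for $1\le j\le n$:
\begin{itemize}
\item[(i)] $\theta_j=0$ near $\vi(w)$;
\item[(ii)] $\theta_j=0$ near $\Phi(w)$ if $\delta_j(w)=0$;
\item[(iii)] $\theta_j=1$ near $\Phi(w)$ if $\delta_j(w)\ge c\rho(w)$.
\end{itemize}
Indeed, the argument of $\theta$ in \eqref{u} is at most $1$ in the
first two cases and at least $4$ in the third.

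It suffices to change one cube at a time. If there are two choices for
$Q_j$, then $\delta_j(w)=0$. When $j\ge1$, (ii) gives $u_j=u_{j-1}$
near $\Phi(w)$ for both choices. When $j=0$, Lemma~\ref{cubes}(b)
provides $i\ge1$ with $\delta_i(w)\ge c\rho(w)$, and (iii) gives
$u_i=P_i$ near $\Phi(w)$ for both choices. In either case $u$ is
unchanged near $\Phi(w)$, so $F(w)$ is well defined.

\smallskip
\noindent\emph{Step 3: local estimates.}
Fix cubes $Q_j\in\cW_j$ such that $S=Q_0\cap\dots\cap Q_n$ is nonempty,
and let $u$ be the corresponding function. By Step~2, $F=Ju\circ\Phi$
on all of $S$. By Lemma~\ref{cubes}(a), the numbers $R_j$ and the
values of $\rho$ on $S$ are comparable to $R=R_0$, and
$|a_j-a_0|\le CR$. Consequently $d_{cc}(f(a_j),f(a_0))\le CR$, and one
ball $B$ of radius $CR$ contains $\vi(S)$, $\Phi(S)$ and all the points
$\vi(a_j)$. Lemma~\ref{jets}(a) and \eqref{u} give
\[
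|D^k(P_j-P_0)|\le CR^{2-k},\qquad |D^k\theta_j|\le CR^{-k}
\qquad\text{on $B$, for $k=0,1,2$.}
\]
Since
\[
u_j-P_0=(1-\theta_j)(u_{j-1}-P_0)+\theta_j(P_j-P_0),
\]
the product rule shows, for $j=1,\dots,n$ in turn, that
$|D^k(u_j-P_0)|\le CR^{2-k}$ on $B$ for $k=0,1,2$. In particular
$|D^2u|\le C$ on $B$. By Lemma~\ref{jets}(b), $Ju$ is $C$-Lipschitz on
$B$, and therefore
\begin{equation}\label{onS}
\text{$F$ is $C$-Lipschitz on $S$.}
\end{equation}

Let $w\in S$. By (i), $Ju(\vi(w))=JP_0(\vi(w))$. Also
$f(a_0)=JP_0(\vi(a_0))$, and $JP_0$ is $1$-Lipschitz. Thus
\begin{equation}\label{near}
d_{cc}(F(w),f(a_0))\le C|\Phi(w)-\vi(w)|+|\vi(w)-\vi(a_0)|
\le C\rho(w).
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.}
Let $w\notin A$ and $a\in A$. Since $|w-a_0|\le C\rho(w)$ and
$\rho(w)\le|w-a|$, inequality \eqref{near} yields
\[
d_{cc}(F(w),F(a))\le C\rho(w)+|a_0-a|\le C|w-a| .
\]
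This proves the Lipschitz estimate for the endpoints of any segment
which meets $A$. A segment which misses $A$ is covered by finitely many
of the closed convex sets $S$. It can therefore be cut into finitely
many pieces to which \eqref{onS} applies. Hence $F$ is $C$-Lipschitz on
$\R^n$. \qed

\subsection{Compact manifolds}

\begin{corollary}\label{extM}
If $M$ is connected and $\dim M\le n$, then every $L$-Lipschitz map $f$
from a nonempty set $E\subset M$ to $\Heis^n$ has a $CL$-Lipschitz
extension to $M$, where $C=C(M,n)$.
\end{corollary}

\begin{proof}
Cover $M$ by finitely many balls $B$ whose doubles $2B$ are
bi-Lipschitz equivalent to subsets of $\R^n$. It is enough to extend
$f$ to $E\cup B$ for one such ball, of radius $r$ say, and then repeat.
If $E$ meets $2B$, Theorem~\ref{ext} extends $f|_{E\cap2B}$ to a
$CL$-Lipschitz map $F$ on $2B$. Otherwise let $F$ be constant on $2B$,
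equal to some value of $f$. Extend $f$ by $F|_B$. The only pairs left
to check are $w\in B$, $a\in E\setminus2B$. For these $d_M(w,a)\ge r$,
while $d_{cc}(F(w),f(a))\le CL\diam M$ because $F(2B)$ meets $f(E)$.
\end{proof}

\section{Sobolev mappings into $\Heis^n$}\label{sec:sobolev}

Let $1\le p<\infty$. The space $W^{1,p}(M,\ell^\infty)$ consists of the
sequences $u=(u_i)$ of functions in $W^{1,p}(M)$ for which
\[
|u|:=\sup_i|u_i|\quad\text{and}\quad|\nabla u|:=\sup_i|\nabla u_i|
\]
belong to $L^p(M)$. Its norm $\|u\|_{1,p}$ is the sum of the $L^p$
norms of these two functions. Fix a bi-Lipschitz embedding
$\kappa=(\kappa_i):\Heis^n\to\ell^\infty$. The one used in \cite{DHLT}
is the isometric Kuratowski embedding
$\kappa_i(q)=d_{cc}(q,q_i)-d_{cc}(q_0,q_i)$, where $(q_i)$ is a dense
sequence. Writing $\bar f=\kappa\circ f$, we set
\[
W^{1,p}(M,\Heis^n)
=\{f:M\to\Heis^n:\ \bar f\in W^{1,p}(M,\ell^\infty)\},
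\]
with the metric $\|\bar f-\bar g\|_{1,p}$.

\begin{remark}
Derivatives are thus taken coordinatewise, that is, in the weak$^*$
sense. This is how they are computed in \cite{DHLT}, where the length
of the gradient is $(\sum_k\sup_i|\partial_ku_i|^2)^{1/2}$ in local
coordinates, a quantity comparable to our $|\nabla u|$. The definition
in \cite{DHLT} is worded in terms of Bochner integrals. Creutz and
Evseev \cite{CE} showed that this wording, taken literally, admits only
constant maps, and that weak$^*$ derivatives give the intended space.
\end{remark}

We need two simple facts. The first is used for nondensity and the
second for density.

\begin{lemma}\label{grad}
If $g=(x,y,s)$ is a Lipschitz map from an open subset of $\R^m$ to
$\Heis^n$, then $|\nabla x_j|\le C|\nabla\bar g|$ a.e., where $C$
depends only on $m$ and $\kappa$.
\end{lemma}

\begin{proof}
On almost every line parallel to a coordinate axis, every segment
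$[w,\tilde w]$ in the domain satisfies
\[
|x_j(w)-x_j(\tilde w)|\le d_{cc}(g(w),g(\tilde w))
\le C\sup_i|\bar g_i(w)-\bar g_i(\tilde w)|
\le C\int_{[w,\tilde w]}|\nabla\bar g| .
\]
Now apply the Lebesgue differentiation theorem on these lines.
\end{proof}

The second fact is the truncation lemma of Acerbi and Fusco \cite{AF}.

\begin{lemma}\label{trunc}
If $M$ is connected and $f\in W^{1,p}(M,\Heis^n)$, there is an
increasing family of measurable sets $E_\lambda\subset M$, $\lambda>0$,
such that $f|_{E_\lambda}$ is $C\lambda$-Lipschitz and
$\lambda^p|M\setminus E_\lambda|\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $\cM$ be the Hardy--Littlewood maximal operator on $M$. We use the
weak type inequality $|\{\cM h>\lambda\}|\le C\lambda^{-1}\|h\|_1$, and
the fact that every real-valued $u\in W^{1,1}(M)$ satisfies
\[
|u(w)-u(\tilde w)|\le
Cd_M(w,\tilde w)\big(\cM|\nabla u|(w)+\cM|\nabla u|(\tilde w)\big)
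\]
for $w,\tilde w$ outside a null set \cite[Theorem 3.2]{HK}. Let $N$ be
the union of these null sets for the functions $\bar f_i$. Put
$h=|\nabla\bar f|$ and $E_\lambda=\{\cM h\le\lambda\}\setminus N$.
Taking the supremum over $i$ shows that $f|_{E_\lambda}$ is
$C\lambda$-Lipschitz. The weak type inequality, applied to the
restriction of $h$ to $\{h>\lambda/2\}$, gives
\[
\lambda^p|M\setminus E_\lambda|
\le C\lambda^{p-1}\int_{\{h>\lambda/2\}}h
\le C\int_{\{h>\lambda/2\}}h^p\to0 . \qedhere
\]
\end{proof}

\section{Nondensity and density of Lipschitz maps}\label{sec:proof}

\subsection{Proof of Theorem~\ref{main}(a)}

Let $m=\dim M\ge n+1$ and $n\le p<n+1$.

\smallskip
\noindent\emph{Step 1: the map.}
For $(\sigma_0,\sigma)\in\Sph^n\subset\R\times\R^n$ let
\[
\psi(\sigma_0,\sigma)=(\sigma,\,-3\sigma_0\sigma,\,\sigma_0^3)
\in\Heis^n .
\]
Up to normalization this is the Legendrian sphere of
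\cite[Example 3.1]{EES}, also used in \cite{BF,DHLT}. On $\Sph^n$ we
have $\sigma\cdot d\sigma=-\sigma_0\,d\sigma_0$, so $\psi$ satisfies
$ds=y\cdot dx$. It sends great circles to horizontal curves of bounded
speed, and hence is Lipschitz.

In an interior chart of $M$ containing the closed ball of radius $3$,
write $w=(w',w'')\in\R^{n+1}\times\R^{m-n-1}$. Choose
$v\in C^\infty(M,\R^{n+1})$ with $v=w'$ on that ball. Since $p<n+1$,
the integral $\int_{|z|<1}|v(w)-z|^{-p}\,dz$ is bounded independently
of $w\in M$. By Fubini's theorem, $|v-z|^{-p}\in L^1(M)$ for some
$|z|<1$. After replacing $v$ by $v-z$ and translating the chart, we
have
\[
|v|^{-p}\in L^1(M),\qquad v=w'\ \text{ on }U=\{|w|<2\}.
\]
The smooth maps $v/\sqrt{|v|^2+\epsilon}$ converge a.e., together with
their gradients, and the gradients are bounded by $C/|v|$. Thus $v/|v|$
belongs to $W^{1,p}$. As the functions $\kappa_i\circ\psi$ are
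uniformly bounded and uniformly Lipschitz,
\[
f=\psi(v/|v|)\in W^{1,p}(M,\Heis^n).
\]

\smallskip
\noindent\emph{Step 2: the obstruction.}
Let $\eta$ be a smooth function on $[0,\infty)$ equal to $1$ near $0$
and to $0$ on $[1,\infty)$. Let $\zeta$ be a smooth function of $w''$
with integral $1$, supported in the unit ball. Consider the
$(m-n-1)$-form
\[
\chi=\eta(|w'|)\,\zeta(w'')\,dw'',
\]
where $dw''$ is the volume form of $\R^{m-n-1}$, and $\zeta\,dw''=1$ if
$m=n+1$. It has compact support in $U$, and
$d\chi=\eta'(|w'|)\zeta(w'')\,d|w'|\wedge dw''$. The compact set
$T=\supp d\chi$ misses $\{w'=0\}$, so $f$ is smooth and locally
Lipschitz near $T$.

For locally Lipschitz functions $u_0,\dots,u_n$ on $U$ put
\begin{align}
\Lambda(u_0,\dots,u_n)
&=\int_T u_0\,du_1\wedge\dots\wedge du_n\wedge d\chi \label{L1}\\
&=(-1)^{n+1}\int_U du_0\wedge\dots\wedge du_n\wedge\chi. \label{L2}
\end{align}
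The two integrals agree by Stokes' theorem for smooth functions, and by
mollification in general. By \eqref{L2}, $\Lambda$ is multilinear and
alternating. If $g=(x,y,s):U\to\Heis^n$ is Lipschitz, then
$d(\arctan s)$ is a.e.\ a linear combination of $dx_1,\dots,dx_n$, by
Lemma~\ref{jets}(c). Hence
\begin{equation}\label{zero}
\Lambda(\arctan s,x_1,\dots,x_n)=0 .
\end{equation}
On the other hand, fix $u_0,\dots,u_n\in C_c^\infty(U)$ which agree
near $T$ with $\arctan(s\circ f)$, $x_1\circ f,\dots,x_n\circ f$.
Polar coordinates in $w'$ in \eqref{L1}, followed by Stokes' theorem,
give
\begin{equation}\label{nonzero}
\begin{split}
|\Lambda(u_0,\dots,u_n)|
&=\Big|\int_{\Sph^n}\arctan(\sigma_0^3)\,
d\sigma_1\wedge\dots\wedge d\sigma_n\Big|\\
&=\int_{\B^{n+1}}\frac{3\sigma_0^2}{1+\sigma_0^6}>0 .
\end{split}
\end{equation}

\smallskip
\noindent\emph{Step 3: passing to the limit.}
Suppose that $g_k\in\lip(M,\Heis^n)$ converge to $f$ in
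$W^{1,p}(M,\Heis^n)$. Passing to a subsequence, we may assume that
$g_k\to f$ a.e. Put
\[
u_0^k=\arctan(s\circ g_k),\qquad u_j^k=x_j\circ g_k\ \ (j\ge1),\qquad
h_k=|\nabla(\bar g_k-\bar f)| .
\]
Then $u_0^k\to u_0$ boundedly a.e.\ on $T$. Since $p\ge n$, we also
have $h_k\to0$ and $u^k_j\to u_j$ in $L^n(T)$ for $j\ge1$. As
$|\nabla\bar f|$ is bounded on $T$, Lemma~\ref{grad} shows that
\[
|\nabla u_j^k|\le C(1+h_k)\qquad\text{a.e.\ on $T$, for $j\ge1$.}
\]
By \eqref{zero}, $\Lambda(u_0^k,\dots,u_n^k)=0$, and so
\[
-\Lambda(u_0,\dots,u_n)=\sum_{j=0}^n
\Lambda(u_0,\dots,u_{j-1},\,u_j^k-u_j,\,u_{j+1}^k,\dots,u_n^k).
\]
In each term, move $u_j^k-u_j$ to the first position and use
\eqref{L1}. The function $u_0^k$ is then never differentiated, and we
obtain
\[
|\Lambda(u_0,\dots,u_n)|\le
C\sum_{j=0}^n\int_T|u_j^k-u_j|\,(1+h_k)^{n-j}.
\]
The term with $j=0$ is at most $C\int_T|u_0^k-u_0|+C\int_Th_k^n$. By
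H\"older's inequality, each of the others is at most
$C\|u_j^k-u_j\|_{L^n(T)}\|1+h_k\|_{L^n(T)}^{n-1}$. All of them tend to
zero, which contradicts \eqref{nonzero}. \qed

\subsection{Proof of Theorem~\ref{main}(b)}

Working on one component at a time, we may assume that $M$ is
connected. Let $f\in W^{1,p}(M,\Heis^n)$ and let $E_\lambda$ be the
sets from Lemma~\ref{trunc}. Fix $\lambda_0\ge1$ and a point
$w_0\in E_{\lambda_0}$. For $\lambda\ge\lambda_0$,
Corollary~\ref{extM} extends $f|_{E_\lambda}$ to a
$C\lambda$-Lipschitz map $f_\lambda:M\to\Heis^n$. Since
$f_\lambda(w_0)=f(w_0)$, we have
$|\bar f_\lambda|+|\nabla\bar f_\lambda|\le C\lambda$, with $C$
independent of $\lambda$. Each coordinate of $\bar f_\lambda-\bar f$
vanishes on $E_\lambda$, so its gradient vanishes a.e.\ there.
Therefore
\[
\|\bar f_\lambda-\bar f\|_{1,p}^p\le
C\lambda^p|M\setminus E_\lambda|
+C\int_{M\setminus E_\lambda}\big(|\bar f|^p+|\nabla\bar f|^p\big)\to0
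\]
as $\lambda\to\infty$. \qed

\end{document}
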